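# Isoperimetry on the Hamming cube below the square root

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strongest known form of the Kahn–Park isoperimetric inequality, due to Durcik, Ivanisvili, Roos and Xie, states that $\mathbb E\sqrt{h_A}\ge a\sqrt{\log_2(1/a)}$ for sets of measure $a\le 1/2$. We prove the same bound with $\sqrt h$ replaced by a smaller function that grows like $c\sqrt h$, and we determine the optimal $c$ for every such measure. At $a=1/2$ it is $\sqrt\pi/2$. The new inequality is an equality for subcubes and is asymptotically sharp for Hamming balls. As consequences, we find how far below the exponent $1/2$ subcubes remain extremal in dimension $n$, and we determine the best coefficient in the Kahn–Park partition inequality up to an additive constant.

## 1. Introduction

Let $\mu$ be the uniform measure on $Q_n=\{0,1\}^n$. For $x\in A\subseteq Q_n$, let $h_A(x)$ be the number of neighbours of $x$ outside $A$, and put $h_A=0$ off $A$. Write
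$$P(A)=\mathbb E\sqrt{h_A},\quad V(A)=\mu(h_A>0),\quad \sigma(x)=x(1-x),\quad L(x)=x\sqrt{\log_2(1/x)}.$$
Let $\varphi,\Phi$ be the standard normal density and distribution function. The Gaussian isoperimetric profile is $I=\varphi\circ\Phi^{-1}$, and it satisfies $II''=-1$.

### Previous results

Talagrand [T] proved $P(A)\ge\sqrt2\,\sigma(\mu(A))$, and Bobkov and Götze [BG] improved the constant to $\sqrt3$. Kahn and Park [KP] proved
$$\mathbb E\,h_A^{\log_2(3/2)}\ge 2\sigma(\mu(A)),\tag{1}$$
which is sharp for half-cubes. Beltran, Ivanisvili and Madrid [BIM] obtained a bound sharp for half-cubes with exponent $0.53$. Durcik, Ivanisvili and Roos [DIR] obtained a bound sharp for all subcubes with exponent $0.50057$. Finally, Durcik, Ivanisvili, Roos and Xie [DIRX] proved
$$\mathbb E\sqrt{h_A}\ge L(\mu(A))\qquad\text{for }\mu(A)\le\tfrac12.\tag{2}$$
No dimension-free bound holds with an exponent below $1/2$.

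### New results

For $0<a\le1/2$ put
$$c(a)=\frac{L(a)}{\sqrt2\,I(a)}.$$
Then $c(a)\le c(1/2)=\sqrt\pi/2=0.886\ldots$ by Lemma 8(ii), and $c(a)\to 1/(2\sqrt{\ln2})=0.600\ldots$ as $a\to0$.

**Theorem 1.** Let $0<a\le1/2$ and $m=\log_2(1/a)$. There are $\delta>0$ and $C<\infty$, depending only on $a$, such that for all $n$ and all $A\subseteq Q_n$ with $\mu(A)=a$,
$$\mathbb E\,W(h_A)\ge L(a),\qquad
W(k)=\begin{cases}\sqrt m,&k=m,\\ \min\big\{(1-\delta)\sqrt k,\ c(a)\sqrt{\min(k,n/2)}+C\big\},&k\ne m.\end{cases}$$
In particular,
$$\mathbb E\min\big\{\sqrt{h_A},\ c(a)\sqrt{h_A}+C\big\}\ge a\sqrt{\log_2(1/a)}.\tag{3}$$
For every dyadic rational $a$, (3) fails if $c(a)$ is replaced by a smaller number, whatever the value of $C$.

Thus the integrand in (2) can be lowered at every positive value of $h_A$, except the value taken on a subcube of measure $a$.

The main new ingredient is a Gaussian isoperimetric inequality with the sharp leading constant.

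**Theorem 2.** There is an absolute constant $C_*$ such that every $A\subseteq Q_n$ with $\mu(A)=a\in(0,1)$ satisfies
$$P(A)\ge\sqrt2\,I(a)-C_*\,\sigma(a)^{-3/2}\,V(A).$$

We also improve (1) in its original form, for all measures at once.

**Theorem 3.** There is an absolute constant $C$ such that every $A\subseteq Q_n$ satisfies
$$\mathbb E\min\Big\{h_A^{\log_2(3/2)},\ \tfrac{\sqrt\pi}2\sqrt{h_A}+C\Big\}\ge2\mu(A)(1-\mu(A)).$$

The constants $\sqrt2$ and $\sqrt\pi/2$ in these two theorems are optimal.

**Corollary 4.**

(a) Fix an integer $m\ge1$. Let $\beta_n$ be the infimum of those $\beta>0$ for which subcubes minimize $\mathbb Eh_A^\beta$ among subsets of $Q_n$ of measure $2^{-m}$. Subcubes are minimizers for all $\beta>\beta_n$, and
$$\beta_n=\frac12-\frac{\ln(1/c(2^{-m}))}{\ln(n/(2m))}+O_m(n^{-1/2}).$$

(b) For fixed $0<\beta<1/2$ and dyadic $a\in(0,1)$,
$$\min_{A\subseteq Q_n,\ \mu(A)=a}\mathbb Eh_A^\beta=(1+o(1))\sqrt2\,I(a)\,(n/2)^{\beta-1/2}.$$

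(c) Let $(X,Y,Z)$ be a partition of $Q_n$ with $\mu(X)=1/2$, and let $\nabla(X,Y)$ be the set of edges between $X$ and $Y$. For an absolute constant $C$,
$$|\nabla(X,Y)|+\big(\sqrt{\pi n/8}+C\big)|Z|\ge2^{n-1}.$$
The coefficient of $|Z|$ cannot be smaller than $\sqrt{\pi n/8}$.

In (c), Kahn and Park conjectured a coefficient $O(\sqrt n)$, and [DIRX] obtained $\sqrt n$. Part (c) also gives the balanced case of their stronger conjecture [KP, Conjecture 1.4] up to a factor $1-O(n^{-1/2})$.

### Method

On shifted sets, $\mathbb E\,w(h_A)$ is a linear function of $1_A$ for every $w$. We can therefore average a set and then pass to level sets. Averaging over permutations proves Theorem 2. Averaging over the coordinates after the $K$-th one allows us to glue Theorem 2 to (2).

Theorems 1 and 3 use the computer-assisted result of [DIRX], stated in Section 4. Theorem 2 does not. The constants $\delta,C$ in Theorem 1 come from a compactness argument and are not explicit.

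## 2. Shifted sets

A *weight* is a function $w:\mathbb Z_{\ge0}\to[0,\infty)$ with $w(0)=0$. Put $P_w(A)=\mathbb E\,w(h_A)$, $w'(k)=w(k)-w(k-1)$ and $|x|=\sum_ix_i$.

Write $x\preceq y$ if $y$ is obtained from $x$ by changing zeros to ones and moving ones to the left. Equivalently, for each $k\le|x|$, the word $y$ has a $k$-th one, and it occurs no later than the $k$-th one of $x$. A set is *shifted* if it is closed upwards under $\preceq$. The next lemma uses the standard compressions.

**Lemma 5.** If $w$ is concave and nondecreasing, the minimum of $P_w$ over subsets of $Q_n$ of a given size is attained at a shifted set.

*Proof.* Fix $i$ and form all pairs of vertices $x,\ x'=x+e_i$. Alternatively, fix $i<j$ and form all pairs $x,\ x'=x+e_i-e_j$. Compress $A$ by replacing $x$ with $x'$ whenever $x\in A$ and $x'\notin A$. Unpaired vertices keep their value of $h_A$.

Consider one pair. Among the directions other than $i$ (and $j$), let $S,S'$ be those in which the neighbour of $x$, respectively $x'$, lies outside $A$. Compression turns these sets into $S\cup S'$ and $S\cap S'$. The number $s$ of boundary edges in direction $i$ (and $j$) at an occupied vertex of the pair is the same before and after compression.

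If both vertices lie in $A$, their contribution changes from $w(s+|S|)+w(s+|S'|)$ to $w(s+|S\cup S'|)+w(s+|S\cap S'|)$. If exactly one does, it changes from $w(s+|S|)$ or $w(s+|S'|)$ to $w(s+|S\cap S'|)$. Neither change is an increase.

A nontrivial compression increases $\sum_{x\in A}\sum_i(n+1-i)x_i$. So repeated compression ends at a shifted set. ∎

**Lemma 6.** Let $A\subseteq Q_n$ be shifted.

(a) For $x\in A$, the directions leading out of $A$ are the positions of the first $h_A(x)$ ones of $x$. For every weight $w$,
$$P_w(A)=\mathbb E[1_A\,\ell_w],\qquad \ell_w(x)=\sum_{i=1}^n(2x_i-1)\,w'(1+x_1+\dots+x_{i-1}).\tag{4}$$

(b) $\mathbb E(h_A-n/2)_+\le1$. Hence $\mathbb E(\sqrt{h_A}-\sqrt{n/2})_+\le n^{-1/2}$.

(c) Let $\Delta=\mu(A\mid x_1=1)-\mu(A\mid x_1=0)$. Then $V(A)\le s\Delta+2^{-s}$ for every integer $s\ge1$.

*Proof.* (a) One can leave $A$ only by deleting a one. If $i<j$ and $x_i=x_j=1$, then $x-e_i\preceq x-e_j$. This proves the first assertion. Telescoping gives
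$$w(h_A(x))=\sum_{i:\,x_i=1}w'(1+x_1+\dots+x_{i-1})\big(1_A(x)-1_A(x-e_i)\big).$$
Taking expectations gives (4).

(b) We count chains, as in the Ahlswede–Zhang identity [AZ]. A maximal chain in the Boolean lattice contains at most one boundary edge of $A$. Therefore
$$\sum_{x\ne0}\frac{h_A(x)}{|x|\binom n{|x|}}\le1.$$
Since $h_A(x)\le|x|$, we have $(h_A(x)-n/2)_+\le\frac{h_A(x)}{|x|}(|x|-n/2)_+$. Finally, $(j-n/2)_+\binom nj\le2^n$ by unimodality of the binomial coefficients.

(c) Direction $i$ leads out of $A$ with probability $\mathbb E[1_A(2x_i-1)]$. This is nonincreasing in $i$, and it equals $\Delta/2$ for $i=1$. If $h_A(x)>0$, then by (a) either one of the first $s$ directions leads out of $A$, or $x$ begins with $s$ zeros. ∎

## 3. Proof of Theorem 2

**Lemma 7.** There is an absolute constant $C_0\ge1$ with the following property. For $1\le k\le d$, put
$$l=d+1-k,\qquad b=2^{-d}\binom dk,\qquad q=2^{-d}\sum_{j\ge k}\binom dj.$$
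Then
$$\frac{b(d+1)}{2l}\le C_0\sqrt{\frac{\sigma(q)}d},\qquad \frac{b\sqrt k\,(k+1)}l\le\sqrt2\,I(q)+C_0\sqrt{\frac{\sigma(q)}d}.$$

*Proof.* Since $0<q<1$, we may assume that $d$ is large. Put $t=(2k-d)/\sqrt d$ and $q^*=\min(q,1-q)$.

Suppose $|t|>d^{1/8}$. Hoeffding's inequality gives $q^*\le e^{-d^{1/4}/2}$. Also $b\le dq^*$. Both left sides are therefore at most $2d^{5/2}q^*=O(\sqrt{q^*/d})$.

Suppose $|t|\le d^{1/8}$, and let $\rho=(1+|t|^3)/\sqrt d=o(1)$. Stirling's formula and Cramér's moderate deviation theorem [P, Ch. VIII] give
$$b=\frac{2\varphi(t)}{\sqrt d}(1+O(\rho)),\qquad q^*=\Phi(-|t|)(1+O(\rho)).$$
On $(0,1/2]$, $I(x)$ increases and $I(x)/x$ decreases. Hence $I(q)=\varphi(t)(1+O(\rho))$. Both $k$ and $l$ equal $\frac d2(1+O(\rho))$. The two left sides are thus $O(\varphi(t)/\sqrt d)$ and $\sqrt2I(q)+O(\rho\varphi(t))$. Since $(1+|t|^3)\varphi(t)=O(\sqrt{\Phi(-|t|)})$, the lemma follows. ∎

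Fix $a\in(0,1)$ and put
$$\Lambda=8C_0^2\sigma(a)^{-3/2},\qquad w(k)=\sqrt k+\Lambda1_{k>0}.$$
We must show that $P_w(A)\ge\sqrt2I(a)$ when $\mu(A)=a$. Let $\mathcal S_d$ be the family of shifted subsets of $Q_n$, of any measure, that are symmetric in the first $d$ coordinates.

### Step 1: symmetrizing one more coordinate

Let $d<n$ and $A\in\mathcal S_d$, and write $p=\mu(A)$. Put
$$\varepsilon=d^{-1/2},\qquad R(q)=\sqrt2I(q)+C_0\varepsilon\sqrt{\sigma(q)}.$$
Let $g$ be the average of $1_A$ over permutations of the first $d+1$ coordinates.

The function $g$ is nondecreasing for $\preceq$. Indeed, adding a one cannot decrease $g$, and a move within the first $d+1$ positions does not change it. A leftward move from a later position remains a leftward move after any of the permutations. Hence $A_y=\{g>y\}\in\mathcal S_{d+1}$ for $0<y<1$.

Define
$$X(y)=\mu(A_y)-p,\qquad \Gamma=P_w(A)-\int_0^1P_w(A_y)\,dy.$$
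Clearly $\int_0^1X=0$. We claim that $\Gamma\geq 0$ and
$$|X|\le C_0\varepsilon\sqrt{\sigma(p)},\qquad \int_0^1X^2\le\frac{\Gamma\,R(p)}{1+2\Lambda\varepsilon}.\tag{5}$$

Fix the values $\zeta$ of the last $n-d-1$ coordinates. Let $q_\zeta$ be the measure of the resulting section of $A$ in $Q_{d+1}$, and define $X_\zeta,\Gamma_\zeta$ for this section in the same way. Then $X=\mathbb E_\zeta X_\zeta$. Also $\Gamma=\mathbb E_\zeta\Gamma_\zeta$. This follows from (4), because the terms with $i>d+1$ are symmetric in the first $d+1$ coordinates and so have zero integral against $1_A-g$.

The section has the form $\{x_1+\dots+x_d\ge t_{x_{d+1}}\}$ with $t_0,t_1\in\{0,\dots,d+1\}$. Shiftedness gives $t_1\le t_0\le t_1+1$. If the section is fully symmetric, then $X_\zeta=0$ and $\Gamma_\zeta=0$. Otherwise it is $\{x_1+\dots+x_d\ge k\}$ for some $1\le k\le d$.

In the latter case use the notation of Lemma 7. There are two level sets in $Q_{d+1}$:

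- $\{|x|\ge k\}$, for a fraction $l/(d+1)$ of the values of $y$, with $X_\zeta=bk/(2l)$;
- $\{|x|\ge k+1\}$, for the remaining fraction $k/(d+1)$, with $X_\zeta=-b/2$.

Therefore
$$|X_\zeta|\le\frac{b(d+1)}{2l},\qquad\int_0^1X_\zeta^2=\frac{b^2k}{4l},$$
and
$$\Gamma_\zeta=\frac b2\Big(w(k)-\frac k{k+1}w(k+1)\Big)\ge\frac{b(\sqrt k+2\Lambda)}{4(k+1)}\ge\frac{b\sqrt k\,(1+2\Lambda\varepsilon)}{4(k+1)}.$$
By Lemma 7, (5) holds for every section. Minkowski's inequality and Cauchy–Schwarz now give
$$(1+2\Lambda\varepsilon)\int_0^1 X^2\le\Big(\mathbb E_\zeta\sqrt{\Gamma_\zeta R(q_\zeta)}\Big)^2\le\Gamma\;\mathbb E_\zeta R(q_\zeta).$$
Since $R$ and $\sqrt\sigma$ are concave, (5) follows for $A$.

### Step 2: a potential

Define
$$\chi(\xi)=16C_0\Big[\sqrt{\sigma(\xi)}-\frac{a(1-\xi)+\xi(1-a)}{2\sqrt{\sigma(a)}}+\frac{(\xi-a)^2}{2\sigma(a)^{3/2}}\Big],\qquad F_d=\sqrt2I-\frac\chi{\sqrt d}.$$
The first two terms in the bracket sum to
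$$-\frac{(\xi-a)^2}{2\sqrt{\sigma(a)}\,\big(\sqrt{a(1-\xi)}+\sqrt{\xi(1-a)}\big)^2}.$$
The square in the denominator is at least $\sigma(a)$. Thus $\chi\ge0$ and $\chi(a)=0$. In particular,
$$F_d\le F_{d+1}\le\sqrt2I,\qquad F_1(a)=\sqrt2I(a).$$

We claim that for $p,\xi\in(0,1)$,
$$|\xi-p|\le C_0\varepsilon\sqrt{\sigma(p)}\quad\Longrightarrow\quad -F_d''(\xi)\,R(p)\le2(1+2\Lambda\varepsilon).\tag{6}$$
Put $r=C_0\varepsilon/\sqrt{\sigma(\xi)}$. We have $(\sqrt\sigma)''=-\frac14\sigma^{-3/2}$. Also $I\ge\sigma$, since $I''\le-2$ and both functions vanish at $0$ and $1$. Hence
$$-F_d''(\xi)\le\frac{\sqrt2-4r}{I(\xi)}+\frac{16C_0\varepsilon}{\sigma(a)^{3/2}}.$$
As $R\le2C_0$, the last term times $R(p)$ is at most $4\Lambda\varepsilon$. It remains to show that the first term times $R(p)$ is at most $2$. We may assume $4r<\sqrt2$.

Let $s=\sqrt{\sigma(p)/\sigma(\xi)}$, so that $|\xi-p|\le C_0\varepsilon\sqrt{\sigma(p)}=rs\,\sigma(\xi)$. Since $\sigma$ is 1-Lipschitz, $s^2\le1+rs$, and so $s\le3/2$. Concavity of $I$ gives
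$$I(p)\le I(\xi)\max\Big\{\frac p\xi,\frac{1-p}{1-\xi}\Big\}\le I(\xi)(1+rs).$$
Thus $R(p)\le I(\xi)\big(\sqrt2+(\sqrt2+1)rs\big)\le I(\xi)(\sqrt2+4r)$. Since $(\sqrt2-4r)(\sqrt2+4r)\le2$, this proves (6).

### Step 3: iteration

Taylor's formula, (5) and (6) give
$$\int_0^1F_d(\mu(A_y))\,dy\ge F_d(\mu(A))-\Gamma.$$
This is trivial when $\mu(A)\in\{0,1\}$. Since $F_{d+1}\ge F_d$, we obtain
$$P_w(A)-F_d(\mu(A))\ge\int_0^1\big[P_w(A_y)-F_{d+1}(\mu(A_y))\big]dy.$$
So the minimum of $P_w(A)-F_d(\mu(A))$ over $\mathcal S_d$ is nonincreasing in $d$.

The members of $\mathcal S_n$ are the Hamming balls $\{|x|\ge k\}$. For these, $P(A)\ge\sqrt2I(\mu(A))-o(1)$ as $n\to\infty$, uniformly in $k$. This is the local central limit theorem when $|2k-n|/\sqrt n$ is bounded, and $I(\mu(A))$ is small when that ratio is large.

The family $\mathcal S_1$ contains all shifted sets. By Lemma 5, every $A\subseteq Q_n$ of measure $a$ therefore satisfies $P_w(A)\ge\sqrt2I(a)-o(1)$. Adding dummy coordinates changes neither $P_w(A)$ nor $\mu(A)$, so the $o(1)$ can be removed. This proves Theorem 2 with $C_*=8C_0^2$. ∎

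## 4. The result of [DIRX] and some calculus

With $\rho=29/32$, define the continuous function
$$B(x)=\begin{cases}L(x),&0\le x\le\frac14,\\[2pt] \frac23\sigma(x)\big(2^{5/2}-3+4(3-2^{3/2})x\big),&\frac14\le x\le\frac12,\\[2pt] \sqrt\gamma\,\rho\, I\big((1-x)/\rho\big),&\frac12\le x\le1.\end{cases}$$
Here $\gamma\in[1.945,1.946]$ is determined by $B(1/2)=1/2$. Put
$$N(p,s)=\max\big\{\sqrt{p^2+s^2},\ s+(\sqrt2-1)p\big\}.$$

**Theorem [DIRX, §§2–3].** We have $B\ge L$ on $[0,1/2]$, and
$$B(x)+N(B(y),y-x)\ge2B\Big(\frac{x+y}2\Big)\qquad(0\le x\le y\le1).\tag{7}$$
Consequently, every set $A$ satisfies
$$P(A)\ge B(\mu(A)).\tag{8}$$

Write $G=\sqrt{\pi/2}\,I$ and $H(x)=x\ln(1/x)$. Note that $G(1/2)=1/2$.

**Lemma 8.**

(i) On $(0,1)$, $I/H$ is nondecreasing and $xI'(x)/I(x)$ is decreasing.

(ii) $2\sigma\le G$ on $[0,1]$, and $L\le G$ on $[0,1/2]$.

(iii) $B<\sqrt2I$ on $(0,1)$, and $B\ge G$ on $[1/2,1]$. Also $B(x)/\sigma(x)\to\infty$ as $x\to0$ or $x\to1$.

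(iv) On $(0,1/2]$, $L(x)/H(x)$ is strictly increasing and $L(x)/H(1-x)$ is strictly decreasing.

*Proof.* (i) Let $x=\Phi(t)$ and $r=\varphi/\Phi$, and let $Z$ be standard normal. Then $(\ln r)''(t)=-\operatorname{Var}(Z\mid Z\le t)\le0$. So
$$\frac{H(x)}{I(x)}=\int_0^\infty\frac{r(t+s)}{r(t)}\,ds$$
is nonincreasing in $t$. Next, $xI'(x)/I(x)=-t\Phi(t)/\varphi(t)$. Its $t$-derivative is $-\mathbb E[(t-Z)_+^2]/\varphi(t)<0$.

(ii) On $(0,1/2]$, the function $(G-2\sigma)''=4-\pi/(2G)$ changes sign once, from negative to positive. The function $G-2\sigma$ vanishes at $0$, and it vanishes together with its derivative at $1/2$. Hence it is nonnegative on $[0,1/2]$, and by symmetry on $[0,1]$.

On $(0,1/2]$ we have
$$LL''=-\frac1{2\ln2}\Big(1+\frac1{2\ln(1/x)}\Big)>-\frac\pi2=GG''.$$
Thus $L-G$ is strictly convex wherever it is positive. It vanishes at $0$ and $1/2$, so $L\le G$.

(iii) On $[0,1/2]$ we have $B\le\max(L,2\sigma)\le G$. On $[1/2,1]$, concavity of $I$ gives $B\le\sqrt\gamma\,I$. This proves $B<\sqrt2I$. By (i), $I(q/\rho)/I(q)$ decreases in $q$. Together with $B(1/2)=G(1/2)$, this gives $B\ge G$ on $[1/2,1]$. The limits follow because $L(x)/x$ and $I(x)/x$ tend to infinity as $x\to0$.

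(iv) The first assertion is clear. For the second, use $\ln\frac1{1-x}\le x/\sqrt{1-x}$ to get
$$x\,\frac d{dx}\ln\frac{L(x)}{H(1-x)}\le\frac1{1-x}-\frac1{\sqrt{1-x}}-\frac1{2\ln(1/x)}\le1.2x-\frac e2x<0.\qquad∎$$

## 5. Gluing two inequalities

Let $\Psi$ be continuous and concave on $[0,1]$, with $\Psi(0)=\Psi(1)=0$. Call $\Psi$ *subadditive at $a$* if
$$\begin{aligned}\Psi(a)&\le x\Psi(y)+y\Psi(x)&&\text{whenever }xy=a,\\ \Psi(a)&\le(1-x)\Psi(y)+(1-y)\Psi(x)&&\text{whenever }(1-x)(1-y)=1-a.\end{aligned}$$
This type of condition, and the two-point reduction in the next lemma, go back to Bobkov [B] and Bobkov–Houdré [BH].

**Lemma 9.** If $\Psi$ is subadditive at $a$ and $g:Q_n\to[0,1]$ has mean $a$, then
$$\mathbb E\Psi(g)+\int_0^1\Psi(\mu(g>t))\,dt\ge\Psi(a).$$

*Proof.* The left side is concave in the law of $g$. That law is a mixture of laws with mean $a$ supported on at most two points. For mass $1-\theta$ at $p$ and mass $\theta$ at $q\ge p$, the left side equals
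$$(1-\theta)\Psi(p)+\theta\Psi(q)+(q-p)\Psi(\theta).$$
For fixed $\theta$ this is concave along the segment $(1-\theta)p+\theta q=a$, $0\le p\le q\le1$. At an endpoint of the segment, either $p=q$, or $p=0$, or $q=1$. The first case gives equality, and the other two are the hypotheses. ∎

**Proposition 10.** Let $\Psi$ be subadditive at $a$, with $\Psi\le\sqrt2\,cI$ and $\Psi\le C_1\sigma$, where $c>0$. Let $u$ be a weight such that $c\sqrt k\le u(k)\le2\sqrt k$, and suppose that $P_u(A')\ge\Psi(\mu(A'))$ for all shifted sets $A'$.

Then for all $\eta>0$ and $K_0$ there is $C=C(c,C_1,\eta,K_0)$ such that every shifted $A$ of measure $a$ satisfies
$$\mathbb E\min\big\{u(h_A)+\eta\sqrt{h_A}\,1_{h_A>K_0},\ c\sqrt{h_A}+C\big\}\ge\Psi(a).$$

*Proof.* For a large enough $C_2=C_2(c,C_1)$, the weight $v(k)=c\sqrt k+C_21_{k>0}$ satisfies
$$P_v(A')\ge\Psi(\mu(A'))\quad\text{for every set }A'.\tag{9}$$
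For measures near $0$ or $1$ this follows from (8) and Lemma 8(iii). For all other measures it follows from Theorem 2.

Fix an integer $K\ge1$. Let $\tau(x)$ be the position of the $K$-th one of $x$, or $n$ if there is none. Let $g(x)$ be the measure of the section of $A$ obtained by fixing $x_1,\dots,x_{\tau(x)}$. Then $\mathbb Eg=a$.

The function $g$ is nondecreasing for $\preceq$. To see this, let $x\preceq y$. Append the same random word to the prefixes $x_1\dots x_{\tau(x)}$ and $y_1\dots y_{\tau(y)}$, and truncate both at length $n$. Comparing positions of ones shows that the resulting words are still ordered by $\preceq$.

Thus each set $A_t=\{g>t\}$ is shifted. Moreover $h_{A_t}\le K$, because deleting a one after the $K$-th does not change $g$.

Put $\bar u(k)=u(\min(k,K))$. The function $\ell_{\bar u}$ depends only on $x_1,\dots,x_{\tau(x)}$. By (4),
$$P_{\bar u}(A)=\mathbb E[g\,\ell_{\bar u}]=\int_0^1P_u(A_t)\,dt\ge\int_0^1\Psi(\mu(g>t))\,dt.$$
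By Lemma 6(a), $(h_A(x)-K)_+$ counts the boundary edges at $x$ in directions after $\tau(x)$. Applying (9) to each section gives $\mathbb E\,v((h_A-K)_+)\ge\mathbb E\Psi(g)$. Lemma 9 now yields
$$P_{w_K}(A)\ge\Psi(a),\qquad w_K(k)=u(\min(k,K))+v((k-K)_+).\tag{10}$$

If $K\ge C_2^2$, then for all $k$,
$$w_K(k)\le c\sqrt k+3\sqrt K,\qquad w_K(k)\le u(k)+3\sqrt K\,1_{k>K}.$$
Choose integers $K_1\ge\max(1,K_0,C_2^2)$ and $J\ge6/\eta$. Average (10) over $K=4^iK_1$, $0\le i<J$. The sum of $\sqrt K$ over those values with $K<k$ is at most $2\sqrt k$. So the averaged weight is at most $u(k)+\eta\sqrt k\,1_{k>K_0}$. It is also at most $c\sqrt k+3\cdot2^J\sqrt{K_1}$. ∎

### Proof of Theorem 3

Take $\Psi=2\sigma$ and $c=\sqrt\pi/2$. Then $\Psi\le\sqrt2cI$ by Lemma 8(ii). Also $\Psi$ is subadditive at every $a$, since $2-x-y\ge1-xy$.

Let $\theta=(\sqrt2-1)/2$, and put $u(k)=(1+\theta)\sqrt k-\theta$ for $k\ge1$. Then $u(1)=1$ and $u(2)=3/2$. Since $k^{\log_2(3/2)}$ is a convex function of $\sqrt k$, we have $u(k)\le k^{\log_2(3/2)}$ at all nonnegative integers.

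We check that $P_u(A)\ge2\sigma(x)$, where $x=\mu(A)$. If $x\ge1/2$, then $P_u(A)\ge P(A)\ge G(x)\ge2\sigma(x)$. For $0<x\le1/2$, by (8) it suffices to show
$$(1+\theta)B(x)/x-\theta\ge2(1-x).$$
Equality holds at $1/4$ and $1/2$, and the left side is concave between these points. For $x=2^{-s}$ with $s\ge2$, the inequality reads $(1+\theta)\sqrt s-\theta\ge2-2^{1-s}$. This follows by comparing derivatives, since $(1+\theta)/(2\sqrt s)\ge2^{1-s}\ln2$ for $s\ge2$.

Apply Proposition 10 with $\eta=1$ and with $K_0$ so large that $3\sqrt k\le k^{\log_2(3/2)}$ for $k>K_0$. The resulting $C$ does not depend on $a$. The weight in Theorem 3 is concave and nondecreasing, so Lemma 5 extends the inequality from shifted sets to all sets. ∎

## 6. Stability of (8)

Gluing costs the extra term $\eta\sqrt k$. To pay for it in Theorem 1, we need to understand the near-extremizers of (8). Put $D(A)=P(A)-B(\mu(A))\ge0$.

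**Lemma 11.** Let $A_j$ be shifted sets with $D(A_j)\to0$ and $\mu(A_j)\to p\in(0,1)$. Regard them as subsets of $\{0,1\}^{\mathbb N}$ by adding dummy coordinates. Then there is a subcube $T$ of finite codimension such that $\mu(A_j\triangle T)\to0$ along a subsequence.

*Proof.* **Restrictions remain near-extremal.** We use the induction step of Kahn and Park. Let $A$ be increasing, with sections $A^0\subseteq A^1$ in some coordinate, and put $s=\mu(A^1)-\mu(A^0)$. Then
$$2P(A)=P(A^0)+\mathbb E\sqrt{h_{A^1}+1_{A^1\setminus A^0}}\ge P(A^0)+N(P(A^1),s).$$
Here we used Minkowski's inequality, and $\sqrt{k+1}\ge1+(\sqrt2-1)\sqrt k$ for integers $k\ge0$. By (7),
$$2D(A)\ge D(A^0)+N(P(A^1),s)-N(B(\mu(A^1)),s).$$
The function $N$ is continuous and strictly increasing in its first argument. Hence $D(A)\to0$ forces $D(A^0),D(A^1)\to0$. It follows that $D(A_j^z)\to0$ for every fixed assignment $z$ to finitely many coordinates, where $A_j^z$ denotes the section.

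**The limit is a set.** Pass to a subsequence along which $g(z)=\lim_j\mu(A_j^z)$ exists for every finite initial word $z$. These sections are shifted. If $0<g(z)<1$, then Theorem 2 and Lemma 6(c) give, for every integer $s\geq1$,
$$\sqrt2I(g(z))-B(g(z))\le C_*\sigma(g(z))^{-3/2}\big(s\,[g(z1)-g(z0)]+2^{-s}\big).$$
The bounded martingale $g(x_1\dots x_r)$ converges almost surely. Its increment after the word $z$ has absolute value $[g(z1)-g(z0)]/2$. Since $B<\sqrt2I$ on $(0,1)$, the displayed inequality excludes any limit in $(0,1)$.

The limit is therefore an indicator $1_U$. We have $1_{A_j}\to1_U$ weakly in $L^2$, and hence $\mu(A_j\triangle U)\to0$.

**No square meets $U$ in exactly three points.** Fix two coordinates. Suppose that the section of $U$ in these coordinates is $\{01,10,11\}$ for a positive-measure set of values of the others. For any $\eta>0$, some finite assignment $z$ to the other coordinates gives this event conditional probability greater than $1-\eta$. For large $j$ we then have
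$$P(A_j^z)\ge(1-\eta)/2,\qquad|\mu(A_j^z)-3/4|\le\eta.$$
But $B(3/4)<\sqrt2I(3/4)<0.45$. For small $\eta$ this contradicts $D(A_j^z)\to0$.

So, after discarding a null set invariant under finitely many flips, $U$ is increasing and meets no two-dimensional face in exactly three points.

**$U$ is a subcube.** Fix $i$, and let $x^i$ denote $x$ with coordinate $i$ flipped. By the preceding paragraph, the property "$x^i\in U$" is constant along edges inside $U$. Two points of $U$ that differ in finitely many coordinates are joined inside $U$ by a path through their coordinatewise maximum.

Apply Kolmogorov's zero–one law to the event that some finite modification $y$ of $x$ has $y,y^i\in U$. If this event has probability one, then $U$ is almost surely invariant under flipping $i$. If it has probability zero, then $U\subseteq\{x_i=1\}$ almost surely. Since $\mu(U)>0$, the second case occurs for only finitely many $i$. A second application of the zero–one law shows that $U$ is the subcube defined by these coordinates. ∎

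**Lemma 12.** For each integer $m\ge1$ and all $\kappa,M>0$, there is $\varepsilon_0>0$ with the following property. Suppose that $w$ is a weight with
$$w(k)\ge\kappa\sqrt k\quad(0\le k\le n),\qquad w(k)\ge\sqrt m+\kappa\sqrt{k-m}\quad(m\le k\le n).\tag{11}$$
If $T\subseteq Q_n$ is a subcube of codimension $m$ and $\varepsilon=\mu(A\triangle T)\le\varepsilon_0$, then
$$P_w(A)\ge2^{-m}\sqrt m+M\varepsilon.$$

*Proof.* A point outside $T$ has at most one neighbour in $T$. So the points of $A\cap T$ with no neighbour in $A\setminus T$ have measure at least $2^{-m}-\varepsilon$.

Let $A^z$, $z\in\{0,1\}^m$, be the sections of $A$ parallel to $T$. By (11) and (8),
$$P_w(A)\ge\sqrt m\,(2^{-m}-\varepsilon)+\kappa2^{-m}\sum_zB(\mu(A^z)).$$
For $\varepsilon\le2^{-m-1}$, the numbers $\min(\mu(A^z),1-\mu(A^z))$ sum to $2^m\varepsilon$. Since $B/\sigma\to\infty$ at $0$ and $1$, the last term is at least $(M+\sqrt m)\varepsilon$ when $\varepsilon$ is small. ∎

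## 7. Proof of Theorem 1

Write $c=c(a)$. The optimality of $c$ is proved in Section 8.

### Step 1: the profile

Define
$$\Psi(x)=L(a)\min\Big\{\frac{H(x)}{H(a)},\ \frac{H(1-x)}{H(1-a)}\Big\}.$$
This function is concave, and $\Psi(a)=L(a)$. Since $H(x)\le1-x$, we have $\Psi\le C_1\sigma$ for some $C_1=C_1(a)$. In particular, $\Psi$ is Lipschitz.

By Lemma 8(i) and the symmetry of $I$, the ratio $I(x)/H(x)$ is nondecreasing and $I(x)/H(1-x)$ is nonincreasing. Hence the first entry attains the minimum for $x\ge a$, the second attains it for $x\le a$, and
$$\Psi\le\frac{L(a)}{I(a)}I=\sqrt2\,cI.$$
The identity $H(xy)=xH(y)+yH(x)$ now shows that $\Psi$ is subadditive at $a$.

By Lemma 8(iv), $\Psi<L\le B$ on $(0,1/2]\setminus\{a\}$. For $1/2\le x<1$, Lemma 8 gives
$$\frac{B(x)}{H(x)}\ge\frac{G(x)}{H(x)}\ge\frac{L(1/2)}{H(1/2)}\ge\frac{L(a)}{H(a)}.$$
Thus $\Psi\le B$ on all of $[0,1]$.

### Step 2: a small gain

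Let $u_\delta(k)=(1-\delta)\sqrt k$ for $k\ne m$. If $m$ is an integer, let $u_\delta(m)=\sqrt m$. For all sufficiently small $\delta$, this weight is concave and nondecreasing. For integer $m$ it also satisfies (11), with $\kappa$ depending only on $m$.

We claim that for all sufficiently small $\delta$,
$$P_{u_{4\delta}}(A)\ge\Psi(\mu(A))\quad\text{for every shifted }A.\tag{12}$$
Otherwise there are shifted sets $A_j$, of measures $p_j$, with $P_{u_{1/j}}(A_j)<\Psi(p_j)$. Then
$$B(p_j)\le P(A_j)<\frac j{j-1}\Psi(p_j)\le\frac j{j-1}B(p_j).$$
So $D(A_j)\to0$. Since $B/\Psi\to\infty$ at $0$ and $1$, a subsequence of $(p_j)$ converges to some $p\in(0,1)$ with $\Psi(p)=B(p)$.

By Lemma 11, a further subsequence of $(A_j)$ converges to a subcube. Hence $p\le1/2$, and Step 1 forces $p=a$. The subcube therefore has codimension $m$. Apply Lemma 12 with $M$ equal to the Lipschitz constant of $\Psi$. It gives $P_{u_{1/j}}(A_j)\ge\Psi(p_j)$ for large $j$ in this subsequence, a contradiction.

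### Step 3: gluing

Fix a small $\delta>0$ that satisfies (12) and $1-4\delta\ge c$. Apply Proposition 10 with $u=u_{4\delta}$, $\eta=2\delta$ and $K_0\ge m$. We obtain $C'\ge\sqrt m$ such that every shifted $A$ of measure $a$ satisfies
$$P_w(A)\ge L(a),\qquad w(k)=\min\{u_{2\delta}(k),\ c\sqrt k+C'\}.\tag{13}$$

### Step 4: truncation at $n/2$

For integers $M\ge1$ put
$$W_M(k)=\min\big\{u_\delta(k),\ c\sqrt{\min(k,n/2)}+C'+M/\delta\big\}.$$
This weight is concave and nondecreasing, and it has the form stated in the theorem. Suppose that no $M$ works. By Lemma 5, for each $M$ there is a shifted set $A_M$ of measure $a$, in some dimension $n$, with $P_{W_M}(A_M)<L(a)$.

We must have $\sqrt n>M/\delta$. Otherwise $W_M=u_\delta\ge w$ on $\{0,\dots,n\}$, contrary to (13). For $k\le n$ with $k\ne m$, it follows that $\min(\delta\sqrt k,M)\ge M\sqrt{k/n}$, and so
$$W_M(k)\ge w(k)+M\sqrt{k/n}-(\sqrt k-\sqrt{n/2})_+.$$
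At $k=m$ both weights equal $\sqrt m$.

Put $t_M=\mathbb E[\sqrt{h_{A_M}}\,1_{h_{A_M}\ne m}]$. By (13) and Lemma 6(b),
$$L(a)>P_{W_M}(A_M)\ge L(a)+\frac{Mt_M-1}{\sqrt n}.$$
Hence $t_M<1/M$, and
$$P(A_M)\le P_{W_M}(A_M)+t_M<B(a)+1/M.$$
By Lemma 11, a subsequence of $(A_M)$ converges to a subcube, necessarily of codimension $m$.

The weights $W_M$ satisfy (11) with $\kappa$ independent of $M$ and $n$, because their second entry is at least $c\sqrt{k/2}+\sqrt m$ for $k\le n$. Lemma 12 therefore gives $P_{W_M}(A_M)\ge L(a)$ for large $M$ in the subsequence. This contradiction completes the proof. ∎

## 8. Sharpness and consequences

### Hamming balls of prescribed measure

Fix a dyadic $a\in(0,1)$. For large $n$, let $A_n$ be the set of measure $a$ consisting of $\{|x|>k\}$ and a lexicographic initial segment of the level $|x|=k$. By the Berry–Esseen theorem,
$$k=\frac n2-\frac{\sqrt n}2\Phi^{-1}(a)+O_a(1).$$

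Fix the first $r=\lceil2\log_2n\rceil$ coordinates. All but at most one of the resulting sections are Hamming balls in $Q_{n-r}$, with thresholds $k+O(\log n)$. The exceptional section contributes at most $n^{\beta-2}$ to $\mathbb Eh_{A_n}^\beta$.

We must also account for boundary edges in the $r$ fixed directions. At a boundary point of a ball section they increase $h_{A_n}$ by at most $r$. They can also occur at interior points of a section, which then lie on level $k$ or $k+1$ and have $h_{A_n}\le r$. These points contribute $O(r^\beta/\sqrt n)$.

The local central limit theorem now gives, uniformly for $0<\beta\le1/2$,
$$\mathbb Eh_{A_n}^\beta=\sqrt2\,I(a)\,(n/2)^{\beta-1/2}\Big(1+O_a\Big(\frac{\log n}{\sqrt n}+\Big(\frac{\log n}n\Big)^{\beta}\Big)\Big).\tag{14}$$

In particular $P(A_n)\to\sqrt2I(a)$. Also $V(A_n)\to0$, since the boundary lies on two levels. This proves the optimality of $c(a)$ in Theorem 1 and of $\sqrt2$ in Theorem 2. Taking $a=1/2$ proves the optimality of $\sqrt\pi/2$ in Theorem 3.

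### Proof of Corollary 4

**(a)** Let $a=2^{-m}$ and $c=c(a)$. Subcubes are minimizers exactly when $(\mathbb E[h_A^\beta\mid A])^{1/\beta}\ge m$ for every $A$ of measure $a$. By the power mean inequality, this condition persists as $\beta$ increases.

For the lower bound on $\beta_n$, define $\beta$ by
$$(n/(2m))^{\beta-1/2}=c\,(1-Mn^{-1/2}\ln n),$$
where $M$ is a large constant. Then $\beta=1/2-O(1/\log n)$, so the relative error in (14) is $O_a(n^{-1/2}\log n)$. If $M$ is large enough, (14) gives $\mathbb Eh_{A_n}^\beta<am^\beta$ for large $n$. Thus $\beta_n\ge\beta$.

For the upper bound, take $\delta,C$ from Theorem 1, with $c<1-\delta$. Now define $\beta$ by
$$(n/(2m))^{\beta-1/2}=c+C\sqrt{2/n}.$$
For large $n$ we have $\beta<1/2$, and $\beta\to1/2$. We claim that
$$W(k)\le\sqrt k\,(k/m)^{\beta-1/2}\qquad(k\ge1).$$
Fix $K>m$ with $c+C/\sqrt K\le1-\delta$. There are four ranges.

- For $k\le m$, the claim follows from $W(k)\le\sqrt k$.
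- For $m<k\le K$, we have $(k/m)^{\beta-1/2}\ge1-\delta$ when $n$ is large.
- For $K\le k\le n/2$, the inequality $\ln(c+C/\sqrt k)\le(\beta-\frac12)\ln(k/m)$ holds at both endpoints. Its left side is convex in $\ln k$ and its right side is affine, so it holds throughout.
- For $k\ge n/2$, we have $W(k)\le c\sqrt{n/2}+C$. This is the value at $n/2$ of the increasing right side of the claim.

Theorem 1 now gives $\mathbb Eh_A^\beta\ge am^\beta$, so $\beta_n\le\beta$. The two bounds give the stated formula.

**(b)** The upper bound is (14). For the lower bound, take a shifted minimizer $A$, using Lemma 5. Then $V(A)\le\mathbb Eh_A^\beta\to0$. Theorem 2 and Lemma 6(b) give
$$\mathbb E\sqrt{\min(h_A,n/2)}\ge\sqrt2I(a)-o(1).$$
Now use $k^\beta\ge(n/2)^{\beta-1/2}\sqrt{\min(k,n/2)}$.

**(c)** Apply Theorem 1 to $A=Y\cup Z$, which has measure $1/2$. We may take $C\ge1$. On $Y$ use $W(h_A)\le h_A$, and on $Z$ use $W(h_A)\le\sqrt{\pi n/8}+C$. Since $\sum_{x\in Y}h_A(x)=|\nabla(X,Y)|$, the inequality follows.

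For the lower bound on the coefficient, let $X$ be the majority set on $n$ or $n-1$ coordinates, whichever number is odd. Let $Z$ be its outer vertex boundary. Then $\nabla(X,Y)=\emptyset$ and
$$|Z|=\binom n{\lfloor n/2\rfloor}\le2^n\sqrt{\frac2{\pi n}}.$$
So the coefficient of $|Z|$ must be at least $\sqrt{\pi n/8}$. ∎

### An open question

Majority on $2k-1$ coordinates shows that any weight with $P_w(A)\ge1/2$ for all sets of measure $1/2$ must satisfy
$$w(k)\ge\frac{4^k}{2\binom{2k}k}=\frac{\sqrt\pi}2\sqrt k+O(k^{-1/2})\qquad(k\geq1).$$
Inequality (3) matches this bound exactly at $k=1$, and up to an additive constant for every $k$. We do not know whether the lower bound is itself a valid weight.
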